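# Chaotic Geodesics at All but Finitely Many Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The particles of a shallow inviscid layer follow geodesics of the substrate beneath them. For the substrate $z=f_0\cos x\cos y$, earlier simulations suggested chaos once the bumps are tall enough. We prove that the geodesic flow has positive topological entropy for all but finitely many $f_0$, and in particular for every sufficiently small $f_0\neq0$. With vertical gravity, we prove chaos for almost every amplitude and energy in an explicit range.

## 1. Introduction

Geodesic flows are among the oldest models of chaotic motion. On a compact surface of negative curvature they are always chaotic. A corrugated sheet has curvature of both signs, however, and its behaviour is much harder to decide. Such sheets arise in fluid mechanics: to leading order, the particles of a thin ideal layer move along geodesics of the substrate, modified by gravity [1, 2]. Thiffeault and Kamhawi [2] integrated these trajectories on

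$$z=f(x,y)=f_0\cos x\cos y. \tag{1}$$

Without gravity they saw regular motion for low bumps and apparent chaos at $f_0=0.7$. With gravity they measured the exponential separation of a pair of trajectories.

In this paper we prove that the chaos is real and that it has no threshold in amplitude. We take $x$ and $y$ modulo $2\pi$, and call the flow on an energy surface *chaotic* if its topological entropy is positive. By Katok's theorem [3] it then contains a horseshoe, and hence uncountably many trajectories with a positive Lyapunov exponent. A translation changes the sign of $f_0$, so we assume $f_0>0$.

**Theorem 1.** *Without gravity, the amplitudes $f_0>0$ for which the flow on (1) is not chaotic form a finite set, contained in $(0,\sqrt3\,\pi/2)$.*

**Theorem 2.** *Let gravity be vertical, of strength $g>0$. Let $K>0$ be the kinetic energy at a summit, and put $k=2K/(gf_0)$.*

*(a) If $f_0\ge\sqrt3\,\pi/2$, the flow is chaotic for every $K$.*

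*(b) For each fixed $k>0$, the flow is chaotic for all but finitely many $f_0$ in $(0,\min(1,k^{-1/4})]$. Consequently it is chaotic for almost every $(f_0,K)$ with $f_0\le1$ and $K\le g/(2f_0^3)$.*

Variational criteria for chaos on a torus are well established [4–7]. They readily apply to tall bumps, and our treatment of that case is Bangert's argument [4] with an explicit constant. Chaos is also known for generic analytic hypersurfaces in suitable classes [8], and for specially constructed embedded surfaces [9]. Waters [10] used differential Galois theory to exclude meromorphic integrals on some explicit surfaces, which does not by itself give a horseshoe. We know of no earlier proof of chaos on (1) at small or moderate amplitude.

The main difficulty is the limit $f_0\to0$. This is a problem of exponentially small separatrix splitting, of the kind in which Melnikov's method fails and the answer depends on a parameter-free *inner equation* [11, 12]. We show that if the separatrices coincided, a certain power series would converge. We then prove that it diverges. The first step adapts a principle from the theory of saddle-node unfoldings [13, 14]. The second follows the practice of reading Stokes constants from late coefficients [14, 15], here with explicit error bounds and no small parameter.

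Section 2 sets out the equations and the facts we need about minimal geodesics. In Section 3 we study how coinciding separatrices depend on a parameter. Section 4 treats tall bumps. Sections 5 and 6 treat low bumps and complete the proof of Theorem 1. Gravity is restored in Section 7, and Section 8 discusses what remains open.

## 2. Equations of Motion

### 2.1 The substrate

The metric of the substrate is $\mathbb G=dx^2+dy^2+df^2$, and a particle conserves $H=\frac12\mathbb G(\dot{\mathbf x},\dot{\mathbf x})+gf$. For $H>gf_0$, Maupertuis' principle identifies its trajectories with the geodesics of $(H-gf)\mathbb G$. The accompanying change of time does not affect positivity of the entropy [16].

When $g=0$ we take unit speed. A steady potential flow, with potential $S$, then satisfies Bernoulli's law $|dS|=1$, or

$$S_x^2+S_y^2+(S_xf_y-S_yf_x)^2=1+f_x^2+f_y^2. \tag{2}$$

This is the Hamilton–Jacobi equation of the geodesic flow.

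### 2.2 Minimal trajectories

Consider any analytic doubly periodic metric on the plane. A complete geodesic is *minimal* if each of its arcs is a shortest path. We call a strip $x_0\le x\le x_1$ a *channel* if:

- its edges $\gamma_0$ and $\gamma_1$, oriented by increasing $y$, are minimal geodesics;
- they project to hyperbolic closed geodesics of the torus;
- no other minimal geodesic in the strip is invariant under the period translation in $y$.

The following facts go back to Morse and Hedlund; see [4, 7]. A minimal geodesic inside a channel is asymptotic to one edge as $y\to-\infty$ and to the other as $y\to+\infty$. There are thus two types, distinguished by the side on which the geodesic's translate lies. Distinct geodesics of the same type are disjoint.

We call those running from $\gamma_0$ to $\gamma_1$ *connections*. A channel is *filled* if each interior point lies on a connection. Our link to entropy is the following result.

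**Theorem (Glasmachers and Knieper [7, main theorem and Theorem 3.7]).** *If the geodesic flow of a two-torus has zero topological entropy, then every point of the covering plane lies on a minimal geodesic. Moreover, the region between two neighbouring periodic minimal geodesics is foliated by minimal geodesics of each of the two types.*

To prove chaos it is therefore enough to find a channel that is not filled.

## 3. Separatrices

### 3.1 Filled channels

**Lemma 1.** *In a filled channel, the unit tangents to the connections and edges form the graph $\Gamma$ of the gradient of an analytic function $S$. Apart from the edges, $\Gamma$ is both the branch of the unstable manifold of $\gamma_0$ that enters the channel and the corresponding branch of the stable manifold of $\gamma_1$.*

*Proof.* Exactly one of these geodesics passes through each point, and by compactness its oriented tangent varies continuously. The directions of two nearby geodesics that do not cross differ by at most a constant times their distance. Hence $\Gamma$ is a Lipschitz graph.

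Modulo the period, $\Gamma$ is an invariant annulus whose interior orbits all run from $\gamma_0$ to $\gamma_1$. So $\gamma_0$ repels and $\gamma_1$ attracts within $\Gamma$. Near the edges, $\Gamma$ is therefore one half of the local unstable or stable manifold, and invariance gives the global statement. These manifolds are analytic and Lagrangian. An analytic surface that is a Lipschitz graph is an analytic graph, which proves the lemma. ∎

### 3.2 Varying a parameter

Alternatives of the following kind are known for periodic tori of twist maps [17]. We need one for separatrices.

**Lemma 2.** *Let the metric depend analytically on $\lambda$ in an open interval $I$, and let a fixed strip be a channel for every $\lambda$. The set $E$ of parameters for which it is filled is closed in $I$. Either $E$ has no accumulation point in $I$, or $E=I$ and $dS$ depends analytically on $\lambda$.*

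*Proof.* A limit of connections through a fixed interior point is a minimal geodesic in the strip. It cannot touch an edge, and its translate lies on the same side as before the limit. It is thus a connection, and $E$ is closed.

Let $\lambda_0$ be an accumulation point of $E$. Local invariant manifolds of hyperbolic orbits depend analytically on parameters. By Lemma 1, for $\lambda$ near $\lambda_0$ they are graphs over fixed collars of $\gamma_0$ and $\gamma_1$.

Take the vectors of the local unstable manifold over the line $x=x_0+\delta$. Follow them for a fixed time, long enough that at $\lambda_0$ they all arrive inside the collar of $\gamma_1$. For $\lambda$ near $\lambda_0$, let $A(y,\lambda)$ be the angle between the arriving vector and the vector of the local stable manifold at the same point. This function is analytic. By Lemma 1 it vanishes for all $y$ whenever $\lambda\in E$, so it vanishes identically.

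For every $\lambda$ near $\lambda_0$, the two local manifolds and the finite piece of flow between them therefore form an invariant Lagrangian annulus. It is $C^1$-close to the annulus at $\lambda_0$, so it is the graph of a gradient with $|dS|=1$, analytic in $\lambda$. Its orbits run from $\gamma_0$ to $\gamma_1$. They minimise length within the strip, since any curve has length at least the increment of $S$ along it. Leaving the strip cannot shorten a curve, because the edges are minimal.

Thus a neighbourhood of $\lambda_0$ lies in $E$. The set of accumulation points is both open and closed, and the lemma follows. ∎

## 4. Tall Bumps

The lines $\cos x=0$ and $\cos y=0$ are straight lines in space that lie on the substrate. They divide it into square cells of side $\pi$, each containing a summit or a hollow.

Suppose a minimal geodesic passes through the bottom of a hollow. It must reach the boundary of that cell in both directions, and each of these two arcs has $\mathbb G$-length greater than $(f_0^2+\pi^2/4)^{1/2}$. Their endpoints can be joined along the boundary by a path of length at most $2\pi$. The factor $H-gf$ equals $H$ on the boundary and is at least $H$ inside. Hence, for every $g\ge0$ and $H>gf_0$,

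$$\text{no minimal geodesic passes through a hollow if } f_0\ge\sqrt3\,\pi/2. \tag{3}$$

This proves Theorem 2(a), and the upper bound in Theorem 1.

Now let $g=0$ and consider the strip $|x|\le\pi/2$. Its edges are minimal because they are straight. Any curve invariant under $y\mapsto y+2\pi$ has length at least $2\pi$ per period, with equality only on the lines $\cos x=0$. Along the edges the Gaussian curvature is

$$-\frac{f_0^2\sin^2y}{(1+f_0^2\cos^2y)^2},$$

which is nonpositive and not identically zero. The edges are therefore hyperbolic, and the strip is a channel for every $f_0>0$.

By (3), this channel is not filled for large $f_0$. Lemma 2 then shows that the amplitudes for which it is filled can accumulate only at zero. To prove Theorem 1 we must exclude that last possibility.

## 5. Low Bumps

Throughout this section $g=0$, $a=f_0$ and $c=1/\sqrt2$.

### 5.1 Small-parameter form

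Introduce

$$\xi=a\sin x,\qquad \Delta=a^2-\xi^2,\qquad P=S_\xi,\qquad Q=S_y.$$

Equation (2) becomes

$$\Delta P^2+Q^2+(\xi Q\cos y-\Delta P\sin y)^2=1+\xi^2\cos^2y+\Delta\sin^2y. \tag{4}$$

The edges are now at $\xi=\pm a$, and they merge as $a\to0$. The equation itself remains polynomial in $\xi$ and $a$. Its form at $a=0$ is the inner equation.

**Proposition 3.** *If the channel is filled for a sequence $a\to0$, then (4) with $a=0$ has a solution*

$$S=y+c\,\xi+O(\xi^2), \tag{5}$$

*with $S-y$ of period $\pi$ in $y$ and holomorphic for $|\xi|$ small and $|\operatorname{Im}y|<1$.*

The rest of this section is the proof. Put $Q=1+\Delta h$ in (4) and divide by $\Delta$:

$$(2h+\Delta h^2)(1+\xi^2\cos^2y)+P^2-\sin^2y-2\xi P(1+\Delta h)\sin y\cos y+\Delta P^2\sin^2y=0.$$

Write $\mu=|\xi|+a$. For small $\mu$, with $|P|<2$ and $|\operatorname{Im}y|<2$, the implicit function theorem gives a solution $h$, holomorphic in all its variables, with

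$$h=\tfrac12(\sin^2y-P^2)+O(\mu).$$

We remove the leading oscillation by writing $S=y-\frac18\Delta\sin2y+s$. With $p=s_\xi=P-\frac14\xi\sin2y$, the equation reads

$$s_y=\Delta F,\qquad F=\tfrac12(c^2-p^2)+r(\xi,p,y,a).$$

On a slightly smaller domain, $r$ and $r_p$ are $O(\mu)$, and $r_\xi$ is $O(1)$.

The characteristics are the geodesics, parametrised by $y$. They satisfy $\xi'=-\Delta F_p$ and $p'=(\Delta F)_\xi$. Setting $p=c+w$ gives

$$\xi'=\Delta\,(c+w-r_p),\qquad (\Delta w)'=\Delta\mathcal N, \tag{6}$$

where

$$\mathcal N=-\xi w^2+2\xi(wr_p-r)+\Delta r_\xi=O(\mu|w|^2+\mu^2).$$

### 5.2 Continuing the unstable manifold

We straighten the leading part of (6) by the substitution

$$\xi=a\coth(ca\sigma),\qquad \frac{d\xi}{d\sigma}=c\Delta .$$

The variable $\sigma=\sigma_1+i\sigma_2$ lives on a cylinder of circumference $\pi/(ca)$. We always use the representative with $|\sigma_2|\le\pi/(2ca)$. The ends $\sigma_1\to\mp\infty$ correspond to $\xi=\mp a$, and the real interval $(-a,a)$ is the line $\sigma_2=\pi/(2ca)$.

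For a large constant $R$ and for $a<\pi/(2cR)$, define

$$D=\{\sigma:\ \sigma_1<|\sigma_2|-R\},\qquad \nu=a+1/|\sigma|.$$

On $D$ we have $\nu\le a+\sqrt2/R$. Since $|\sinh z|\asymp e^{|\operatorname{Re}z|}\min(1,|z|)$ for $|\operatorname{Im}z|\le\pi/2$, and $ca\sigma_1<\pi/2$ on $D$, we also have

$$\mu\asymp\nu,\qquad |\Delta|\asymp e^{2ca\sigma_1}\nu^2. \tag{7}$$

Here and below, the implied constants and the constant $C$ are independent of $a$ and $R$.

Let $\mathcal W$ be the set of holomorphic functions $w$ on $D\times\{|\operatorname{Im}y|<1\}$ that have period $\pi$ in $y$, commute with complex conjugation, and satisfy $|w|\le\sqrt\nu$. This set is convex. It is compact for locally uniform convergence, by Montel's theorem.

Insert $w\in\mathcal W$ into the first equation of (6). For $R$ large and $a$ small,

$$|d\sigma/dy-1|\le C\sqrt\nu\le\tfrac1{10}.$$

Follow a solution backwards from $(\sigma,y)$ for a real time $\tau\ge0$. Then $\sigma_1$ decreases by at least $0.9\tau$, and $\sigma_1-|\sigma_2|$ decreases by at least $0.8\tau$. The solution therefore stays in $D$. It satisfies both $|\sigma(\tau)|\ge0.8\tau/\sqrt2$ and $|\sigma(\tau)|\ge|\sigma|-1.1\tau$, so

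$$|\sigma(\tau)|\ge(|\sigma|+\tau)/C.$$

Define

$$(Tw)(\sigma,y)=\frac1{\Delta(\sigma)}\int_0^\infty(\Delta\mathcal N)\big(\sigma(\tau),y-\tau\big)\,d\tau ,$$

with $\mathcal N$ evaluated on $w$. Since $\mathcal N=O(\nu^2)$, the estimates (7) give

$$|Tw|\le\frac C{\nu^2}\int_0^\infty e^{-ca\tau}\Big(a+\frac1{|\sigma|+\tau}\Big)^4d\tau\le\frac C{\nu^2}\big(a^3+|\sigma|^{-3}\big)\le C\nu.$$

We now fix $R$ so large that $C\nu\le\sqrt\nu$ for all small $a$. Then $T$ maps $\mathcal W$ into itself, and it is continuous by dominated convergence. The Schauder–Tychonoff theorem provides a fixed point, whose graph is invariant under (6).

Call the corresponding momentum $P^u(\xi,y)$. Being bounded, it extends holomorphically across $\xi=-a$. Its real characteristics tend backwards to $\gamma_0$, with $S_x=a\cos x\,P^u\to0$. They therefore lie on the unstable manifold of $\gamma_0$.

### 5.3 Passing to the limit

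The symmetry $(x,y)\mapsto(-x,-y)$, combined with time reversal, shows that

$$P^s(\xi,y)=P^u(-\xi,-y)$$

describes the stable manifold of $\gamma_1$, over $-D$. The intersection

$$D\cap(-D)=\{|\sigma_1|<|\sigma_2|-R\}$$

is connected on the cylinder and contains the point $\xi=0$.

Suppose the channel is filled. By Lemma 1, $P^u=P^s$ for real $y$ and real $\xi$ near zero. They then agree on the whole intersection, and together define one holomorphic function $P$.

The complement of $D\cup(-D)$ lies in $|\sigma|\le R$. There $\xi=(1+o(1))/(c\sigma)$ as $a\to0$, so $|\xi|>1/R$ for small $a$. Consequently $P$ is holomorphic on a domain that does not depend on $a$, with

$$|P-c|\le C\sqrt{|\xi|+a}\qquad\text{for } |\xi|<1/R,\quad|\operatorname{Im}y|<1.$$

Invariance of its graph means that $P_y=\partial_\xi[\Delta\,h(\xi,P(\xi,y),y,a)]$.

Let $a\to0$ along the given sequence. A subsequence of the functions $P$ converges locally uniformly. The limit satisfies the same equation with $a=0$, and has $P(0,y)=c$. Then $S=y+\int_0^\xi P\,d\xi$ is the solution (5), and Proposition 3 is proved.

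## 6. Divergence of the Inner Series

We now show that the solution (5) cannot exist. Assuming that it does, we shall find that its Taylor coefficients grow factorially.

### 6.1 Arc-length coordinates

At $a=0$, put $\zeta_\pm=c\,\xi e^{\pm iy}$ and

$$A_\pm=Q\pm i\xi P=\pm2i\,\zeta_\pm\,\partial S/\partial\zeta_\pm .$$

Equation (4) becomes

$$(1+\zeta_-^2)A_+^2+(1+\zeta_+^2)A_-^2+2\zeta_+\zeta_-A_+A_-=2(1+\zeta_+^2+\zeta_-^2). \tag{8}$$

Let $Z(\zeta)=\zeta+O(\zeta^3)$ be the odd solution of $dZ/Z=\sqrt{1+\zeta^2}\,d\zeta/\zeta$. Regard $\alpha=\zeta/\sqrt{1+\zeta^2}$ as a function of $Z$. It satisfies $Z\alpha'=\alpha(1-\alpha^2)^{3/2}$, so

$$\alpha=Z-\tfrac34Z^3+\tfrac{15}{16}Z^5-\tfrac{259}{192}Z^7+\tfrac{531}{256}Z^9-\cdots.$$

Define new coordinates by $Z(\zeta_\pm)=te^{\pm i\psi}$. This change is holomorphic and invertible near $\xi=0$, with $t=c\xi+O(\xi^3)$ and $\psi=y+O(\xi^2)$. Write

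$$\theta=2\psi,\qquad S=\psi+\phi(t,\theta),\qquad U=t\phi_t,\qquad V=2\phi_\theta .$$

Then $\phi=t+O(t^2)$ has period $2\pi$ in $\theta$, and $A_\pm/\sqrt{1+\zeta_\pm^2}=1+V\pm iU$. Dividing (8) by $(1+\zeta_+^2)(1+\zeta_-^2)$ and rearranging gives

$$2V+V^2=\kappa U^2-m,\qquad m=\alpha(te^{i\psi})\,\alpha(te^{-i\psi}),\qquad \kappa=\frac{1-m}{1+m}. \tag{9}$$

A subscript $n$ on these series will denote the coefficient of $t^n$. We abbreviate $\mathsf C_j=\cos j\theta$ and $\mathsf S_j=\sin j\theta$. Both $m$ and $\kappa$ are even in $t$, with $m_0=0$, $\kappa_0=1$, and

$$\begin{aligned}
m_2&=1, &\kappa_2&=-2,\\
m_4&=-\tfrac32\mathsf C_1, &\kappa_4&=2+3\mathsf C_1,\\
m_6&=\tfrac9{16}+\tfrac{15}8\mathsf C_2, &\kappa_6&=-\tfrac{25}8-6\mathsf C_1-\tfrac{15}4\mathsf C_2,\\
m_8&=-\tfrac{45}{32}\mathsf C_1-\tfrac{259}{96}\mathsf C_3, &\kappa_8&=\tfrac{13}2+\tfrac{189}{16}\mathsf C_1+\tfrac{39}4\mathsf C_2+\tfrac{259}{48}\mathsf C_3,\\
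m_{10}&=\tfrac{225}{256}+\tfrac{259}{128}\mathsf C_2+\tfrac{531}{128}\mathsf C_4.
\end{aligned}$$

We measure a function of $\theta$ by the sum $\|\cdot\|$ of the moduli of its complex Fourier coefficients. This norm is submultiplicative. A series is *majorised* by another if the norms of its coefficients are bounded by the coefficients of the other.

**Lemma 4.** *For $j\ge2$, both $\|m_j\|$ and $\|\kappa_j\|$ are at most $2^{j-1}$.*

*Proof.* Put $\zeta=i\varepsilon$ and $Z=iz$. Then $z\,d\varepsilon/dz=\varepsilon(1-\varepsilon^2)^{-1/2}$, so $\varepsilon(z)$ has nonnegative Taylor coefficients. Hence $m$ is majorised by $\varepsilon^2/(1-\varepsilon^2)$ and $\kappa$ by $1/(1-2\varepsilon^2)$, where $\varepsilon=\varepsilon(t)$.

With $\chi=\sqrt{1-\varepsilon^2}$, integration gives

$$z^2=4\,\frac{1-\chi}{1+\chi}\,e^{-2(1-\chi)}.$$

Thus $\varepsilon$ is analytic along $0\le z<2/e$, and by Pringsheim's theorem its series converges there. At $\chi=0.84$ we have $z^2>1/4$, so $\varepsilon(1/2)^2<0.2944$. Therefore

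$$\sum_j2^{-j}\|m_j\|<0.42,\qquad \sum_j2^{-j}\|\kappa_j\|<2.44.$$

The first inequality settles $m$. For $j=0,2,4,6$ the norms $\|\kappa_j\|$ are $1,2,5,\frac{103}8$. The last three obey the stated bound, and the four together contribute more than $2.01$ to the second sum. Every remaining term of that sum is thus below $1/2$. ∎

### 6.2 The first coefficients

Each $V_n$ has zero mean, and

$$U_n=\overline U_n+\frac n2\int V_n\,d\theta , \tag{10}$$

where the bar denotes the mean and the primitive has zero mean. The orders of (9) up to $t^4$ give $V_1=V_2=V_3=0$ and $U=t+t^3+\widetilde U$, with $\widetilde U=O(t^4)$.

Equation (9) can now be written

$$V=(t-t^3)\widetilde U+\rho,\qquad \rho=\tfrac12G+L\widetilde U+\tfrac12(\kappa\widetilde U^2-V^2), \tag{11}$$

where

$$G=\kappa(t+t^3)^2-m,\qquad L=\kappa(t+t^3)-(t-t^3).$$

The series $L$ is odd and $G$ is even. Their first nonzero coefficients are

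$$\begin{aligned}
L_5&=3\mathsf C_1,\qquad L_7=-\tfrac98-3\mathsf C_1-\tfrac{15}4\mathsf C_2,\\
G_4&=\tfrac32\mathsf C_1,\qquad G_6=-\tfrac{25}{16}+3\mathsf C_1-\tfrac{15}8\mathsf C_2,\\
G_8&=-\tfrac98+\tfrac{45}{32}\mathsf C_1-\tfrac{15}4\mathsf C_2+\tfrac{259}{96}\mathsf C_3,\\
G_{10}&=\tfrac{351}{256}+\tfrac{45}{16}\mathsf C_1+\tfrac{29}{128}\mathsf C_2+\tfrac{259}{48}\mathsf C_3-\tfrac{531}{128}\mathsf C_4.
\end{aligned}$$

At order $t^{n+1}$, the mean of (11) determines $\overline U_n$, and the rest determines $V_{n+1}$. Together with (10), this yields

$$\begin{aligned}
V_4&=\tfrac34\mathsf C_1,\qquad V_5=\tfrac32\mathsf S_1,\\
V_6&=-\tfrac94\mathsf C_1-\tfrac{15}{16}\mathsf C_2,\\
V_7&=-\tfrac{33}4\mathsf S_1-\tfrac{45}{32}\mathsf S_2,\\
V_8&=\tfrac{2133}{64}\mathsf C_1-\tfrac{15}{128}\mathsf C_2+\tfrac{259}{192}\mathsf C_3,\\
V_9&=\tfrac{9039}{64}\mathsf S_1+\tfrac3{64}\mathsf S_2+\tfrac{259}{144}\mathsf S_3,\\
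V_{10}&=-\tfrac{10629}{16}\mathsf C_1+\tfrac{97}{32}\mathsf C_2+\tfrac{45}{32}\mathsf C_3-\tfrac{531}{256}\mathsf C_4.
\end{aligned}$$

The means $\overline U_4$, $\overline U_6$ and $\overline U_8$ vanish, while

$$\overline U_5=\tfrac{25}{32},\qquad \overline U_7=\tfrac{59}{64},\qquad \overline U_9=\tfrac{16275}{2048}.$$

For $j\ge4$ define

$$\omega_j=j!/2^j,\qquad N_j=\max(\|U_j\|,\|V_{j+1}\|).$$

Let $v_n$ be the coefficient of $\cos(\theta-n\pi/2)$ in $V_n$, when its first harmonic is resolved along this function and $\sin(\theta-n\pi/2)$. The values above give

$$\begin{gathered}
N_4=\tfrac32,\qquad N_5<4.6,\qquad N_j<0.95\,\omega_j\quad(6\le j\le9),\\
v_8>0,\qquad v_9>0,\qquad v_{10}>0.93\,\omega_9 .
\end{gathered} \tag{12}$$

For $n\ge10$, (11) reads $V_{n+1}=U_n-U_{n-2}+\rho_{n+1}$. Using (10), and separating the mean from the oscillating part, we obtain

$$N_n\le\tfrac n2N_{n-1}+N_{n-2}+\|\rho_{n+1}\|, \tag{13}$$

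$$v_{n+1}\ge\tfrac n2v_n+\tfrac{n-2}2v_{n-2}-\|\rho_{n+1}\|. \tag{14}$$

The factor $n/2$ produces factorial growth, and the second term of (14) reinforces it. It remains to show that $\rho$ is too small to cancel it.

### 6.3 The remainder

**Lemma 5.** *Let $n\ge10$. If $N_j\le3\omega_j$ for $4\le j<n$, then*

$$\sum_{j=10}^n\frac{\|\rho_{j+1}\|}{\omega_j}\le0.85.$$

*Proof.* Write $V=V_4t^4+\widehat V$ and $\Phi=\sum_{4\le j<n}N_jt^j$. The coefficients of $\rho$ in question involve only $U_j$ and $V_{j+1}$ with $j<n$. We may therefore majorise $\widetilde U$ by $\Phi$ and $\widehat V$ by $t\Phi$.

For a series $B$, put $[B]=\sum_{j\ge11}\|B_j\|/\omega_{j-1}$. We shall use the telescoping sum

$$\sum_{j\ge J}\frac{\omega_j}{\omega_{j+d-1}}=\frac{2\,\omega_J}{(d-2)\,\omega_{J+d-2}}\qquad(d\ge3). \tag{15}$$

Apart from a term of order $t^8$, which does not contribute, $\rho$ is the sum of the following four pieces.

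*(i) The term $\frac12\widetilde U^2$.* Bound $\frac12\Phi^2$ by the sum of $N_iN_jt^{i+j}$ over $i\le j$, and apply (15) to the sum over $j$. This gives

$$\tfrac12[\Phi^2]\le3\Big(\frac{N_4}{18}+\frac{2N_5}{189}+\sum_{6\le i<n}\frac{N_i}{\omega_i}\beta_i\Big),\qquad \beta_i=\frac{2\omega_i^2}{(i-2)\,\omega_{2i-2}}.$$

Here $\beta_6=1/56$, and for $i\ge6$

$$\frac{\beta_{i+1}}{\beta_i}=\frac{(i+1)^2(i-2)}{2i(2i-1)(i-1)}\le0.3 .$$

By (12) and the hypothesis, the sum over $i$ is at most $\beta_6(1+2\cdot0.3^4)/0.7<0.026$. Hence $\frac12[\Phi^2]<0.48$.

*(ii) The term $\frac12\big((\kappa-1)\widetilde U^2-\widehat V^2\big)$.* The coefficients of $\Phi^2$ at orders $8$, $9$ and $10$ are at most $2.25$, $13.8$ and $55$. Combining these with (i),

$$\sum_{j\ge8}\frac{(\Phi^2)_j}{\omega_{j-1}}<0.23+0.96<1.2 .$$

Multiplication by $t^d$ divides each term of this sum by at least $\omega_{7+d}/\omega_7$. By Lemma 4, the contribution is at most

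$$0.6\Big(\frac3{18}+\frac5{495}+\sum_{d=6,8,\dots}2^{d-1}\frac{\omega_7}{\omega_{7+d}}\Big)<0.6\,(0.167+0.011+0.002)<0.12.$$

*(iii) The term $L\widetilde U-V_4t^4\widehat V$.* Since $L_d=\kappa_{d-1}+\kappa_{d-3}$ for $d\ge5$, this is majorised by

$$\Big(\tfrac{15}4t^5+\tfrac{63}8t^7+\tfrac5{16}\sum_{d=9,11,\dots}2^dt^d\Big)\Phi .$$

Apply (15) with $J=6$ for $d=5$, and with $J=4$ for $d\ge7$. The contribution is less than

$$3\,(0.0397+0.0067+0.0039)<0.16.$$

*(iv) The term $\frac12G$.* For even $j\ge12$ we have $G_j=\kappa_{j-2}+2\kappa_{j-4}+\kappa_{j-6}-m_j$, so Lemma 4 gives $\|G_j\|\le0.7\cdot2^j$. Also

$$\sum_{j=12,14,\dots}\frac{2^j}{\omega_{j-1}}<0.24.$$

The contribution is less than $0.09$.

The four bounds add up to $0.85$. ∎

### 6.4 Factorial growth

Let $M_n=\max_{8\le j\le n}N_j/\omega_j$. Then $M_9<0.95$, and (13) gives

$$M_n\le\Big(1+\frac4{n(n-1)}\Big)M_{n-1}+\frac{\|\rho_{n+1}\|}{\omega_n}.$$

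Suppose the hypothesis of Lemma 5 holds for some $n\ge10$. Since $\sum_{j\ge10}4/(j(j-1))=4/9$,

$$M_n\le(0.95+0.85)\,e^{4/9}<3,$$

so the hypothesis also holds for $n+1$. It holds for $n=10$ by (12), and hence for all $n$.

Now divide (14) by $\omega_n$ and sum. By (12) and Lemma 5, an induction shows that the $v_n$ stay positive and

$$v_{n+1}\ge(0.93-0.85)\,\omega_n=0.08\,\frac{n!}{2^n}\qquad(n\ge10).$$

But $V$ is holomorphic near $t=0$, uniformly for real $\theta$, so its coefficients grow at most exponentially. This contradiction shows that (5) does not exist.

By Proposition 3, the channel is not filled for any sufficiently small $f_0>0$. By Section 4, it is then filled for only finitely many amplitudes. At every other amplitude the theorem of Glasmachers and Knieper gives positive entropy. This proves Theorem 1.

## 7. The Effect of Gravity

Gravity pushes particles off the straight lines, so we need a different channel. We use the ridges that run through the summits.

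Put $u=x+y$, $v=x-y$ and $b=f_0^2/2$, so that $f=\frac12f_0(\cos u+\cos v)$. Up to a constant factor, the Maupertuis metric is

$$2W\big[du^2+dv^2+b(\sin u\,du+\sin v\,dv)^2\big], \tag{16}$$

where

$$W=W_0+1-\cos u,\qquad W_0=k+1-\cos v.$$

Fix $k>0$. The range in Theorem 2(b) is $0<b\le b_*$, where $b_*=\frac12\min(1,k^{-1/2})$.

### 7.1 The ridges are minimal

Minimising (16) over $du$ shows that it is at least

$$2W\Big(1+\frac{b\sin^2v}{1+b\sin^2u}\Big)dv^2 .$$

Using $\sin^2u\le2(1-\cos u)$, we find

$$\begin{aligned}
&W\Big(1+\frac{b\sin^2v}{1+b\sin^2u}\Big)-W_0(1+b\sin^2v)\\
&\qquad\ge\frac{1-\cos u}{1+b\sin^2u}\,\big(1+b\sin^2u+b\sin^2v-2b^2W_0\sin^2v\big).
\end{aligned}$$

For $0\le b\le b_*$ we have $2b^2k\le\frac12$ and $2b^2(1-\cos v)\le b+\frac12$. The last bracket is therefore at least $\cos^2v$. It is also positive when $\cos v=0$, since the second inequality is then strict. By compactness, the bracket remains positive for $b$ in an open interval $I\supset[0,b_*]$.

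Define $\Sigma_b$ by $\Sigma_b(0)=0$ and $\Sigma_b'(v)=[2W_0(1+b\sin^2v)]^{1/2}$. For $b\in I$, the length of any curve exceeds $\int\Sigma_b'\,|dv|$ by at least a positive multiple of $\int(1-\cos u)\,|dv|$. On the ridges $u\in2\pi\mathbb Z$ the excess is zero.

The ridges are thus the only periodic minimal geodesics in the $v$ direction. Their second variation is positive definite, so they are hyperbolic. Hence $0\le u\le2\pi$ is a channel for every $b\in I$.

### 7.2 The separatrices split

Suppose this channel were filled for infinitely many $b\in[0,b_*]$. By Lemma 2 it would be filled throughout $I$, with a potential $S$ analytic in $b$. We rule this out by the Poincaré–Melnikov argument at $b=0$.

At $b=0$ the motion separates. With a suitable time variable $t$, the connections are

$$\cos u=1-2\operatorname{sech}^2(t-\tau),\qquad \dot v=\sqrt{2W_0(v)},\qquad v(0)=0,$$

where $\tau\in\mathbb R$ is arbitrary.

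The function $B=\partial_b(S-\Sigma_b)|_{b=0}$ is periodic in $v$ and constant on each ridge. Differentiating the Hamilton–Jacobi equation with respect to $b$ shows that, along a connection,

$$\dot B=\tfrac12(\sin u\,\dot u+\sin v\,\dot v)^2-\tfrac12\sin^2v\,\dot v^2 .$$

The integral of $\dot B$ over all time is the difference between the two boundary values, so it is independent of $\tau$. The integral of $\frac12\sin^2u\,\dot u^2$ is also independent of $\tau$. It follows that

$$\mathcal M(\tau)=\int_{-\infty}^\infty\frac{d\cos u}{dt}\,\frac{d\cos v}{dt}\,dt$$

must be constant.

However, $\mathcal M$ is a convolution. Its second factor is a nonconstant periodic function. The Fourier transform of its first factor is proportional to $\Omega^2/\sinh(\pi\Omega/2)$, which is nonzero at every frequency $\Omega\ne0$. So $\mathcal M$ is not constant, a contradiction.

This proves the first assertion of Theorem 2(b). The pairs $(b,k)$ for which the channel is filled form a closed set, by the first step in the proof of Lemma 2. Fubini's theorem then gives the second assertion.

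## 8. Discussion

We have proved that geodesics on the substrate (1) are chaotic at all but finitely many amplitudes. The regular patterns seen for low bumps in [2] therefore do not indicate a threshold for chaos. We expect the chaotic layers to be exponentially thin there, but our argument does not measure their width.

Part of the method applies to any analytic periodic substrate $f_0\,\varphi_1(x)\varphi_2(y)$, provided both factors have zeros and all the zeros are simple. The zero lines again bound channels, and tall bumps again exclude minimal geodesics. Lemma 2 then shows that, without gravity, the non-chaotic amplitudes can accumulate only at zero. Excluding that accumulation requires a study of the corresponding inner equation.

Several questions remain. We have not shown that the finite exceptional set is empty, and we have no bound on its size. With gravity, we have not treated inclined substrates, energies below the summits, or parameters outside the ranges of Theorem 2. Positive topological entropy also does not imply that chaotic trajectories occupy positive volume. That stronger property has recently been established for the standard map at large parameter [18, 19], and it would be interesting to have it for (1). Finally, our results concern the characteristics of the fluid equations, which describe a real layer only until they cross [2].

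## References

1. S. W. Rienstra, Z. Angew. Math. Mech. **76**, 423 (1996).
2. J.-L. Thiffeault and K. Kamhawi, *Chaotic geodesics*, arXiv:0711.4125.
3. A. Katok, Publ. Math. IHÉS **51**, 137 (1980).
4. V. Bangert, *Mather sets for twist maps and geodesics on tori*, Dynamics Reported **1**, 1 (1988).
5. J. Denvir and R. S. MacKay, Trans. Amer. Math. Soc. **350**, 4553 (1998).
6. S. V. Bolotin and P. H. Rabinowitz, Ergodic Theory Dynam. Systems **22**, 1407 (2002).
7. E. Glasmachers and G. Knieper, *Minimal geodesic foliation on $T^2$ in case of vanishing topological entropy*, arXiv:1101.1660.
8. A. Clarke, *Generic properties of geodesic flows on analytic hypersurfaces of Euclidean space*, Discrete Contin. Dyn. Syst. **42** (2022).
9. V. Donnay and D. Visscher, *Construction and upper bound on the minimum genus of an embedded surface with Anosov geodesic flow*, arXiv:2607.08439.
10. T. Waters, *Regular and irregular geodesics on spherical harmonic surfaces*, arXiv:1112.3231; *Non-integrability of geodesic flow on certain algebraic surfaces*, arXiv:1203.2462.
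11. V. G. Gelfreich and V. F. Lazutkin, Russian Math. Surveys **56**, 499 (2001).
12. I. Baldomá, E. Fontich, M. Guardia and T. M. Seara, *Exponentially small splitting of separatrices beyond Melnikov analysis: rigorous results*, arXiv:1201.5152.
13. C. Rousseau, *The equivalence problem in analytic dynamics for 1-resonance*, arXiv:2011.12456.
14. K. U. Kristiansen and P. Szmolyan, *Analytic weak-stable manifolds in unfoldings of saddle-nodes*, arXiv:2403.01488.
15. V. Hakim and K. Mallick, Nonlinearity **6**, 57 (1993).
16. T. Ohno, *A weak equivalence and topological entropy*, Publ. Res. Inst. Math. Sci. **16**, 289 (1980).
17. M.-C. Arnaud, J. E. Massetti and A. Sorrentino, *On the fragility of periodic tori for families of symplectic twist maps*, Adv. Math. **429** (2023).
18. OpenAI, *Positive metric entropy for the standard map at large parameters*, preprint (2026).
19. S. Slijepčević, *Positivity of metric entropy of the standard map at large parameters*, arXiv:2611.09361.
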